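\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\numberwithin{equation}{section}
\newcommand{\bv}{{\bf v}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\tD}{\tilde\Delta}
\begin{document}

\title{Exact Correlations of Three-Dimensional Flocks with Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accepted theory of three-dimensional flocks in a quenched random field predicts long-ranged order, with roughness and anisotropy exponents $\chi=-1/3$ and $\zeta=4/3$ that are believed to be exact. We analyze non-perturbatively the hydrodynamic model from which these values were deduced, and prove that its exponents are instead $\chi=0$ and $\zeta=1$. Its velocity fluctuations diverge logarithmically with system size for every strength of the disorder and of the non-linearity. We obtain their exact amplitude, the exact scaling function along the direction of motion, and the logarithmic correction to the anisotropy. We also prove a bound, independent of the non-linearity, on how much additional forces can change the spectrum. By power counting, the model is the weak-disorder limit of both incompressible and compressible flocks. Whether the terms it omits restore order at much longer lengths remains open.
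\end{abstract}

\maketitle

\section{Introduction}

Self-propelled particles can align under conditions that forbid order in equilibrium. The best known example is a two-dimensional flock with annealed noise \cite{Vicsek,TT}. A quenched random field is a harder test, since in equilibrium it destroys ferromagnetic order up to four dimensions \cite{ImryMa}.

Toner, Guttenberg and Tu (TGT) \cite{TGT} concluded from a renormalization group (RG) argument that flocks pass this test in $d=3$. Their analysis depends on the sign of $\gamma v_2$, where $\gamma$ and $v_2$ are the speeds at which velocity and density disturbances travel along the flock. For $\gamma v_2<0$ they found
\begin{equation}
\chi=-\tfrac13\,,\qquad \zeta=\tfrac43\,.
\label{old}
\end{equation}
The connected velocity correlation $C_{vv}$ would then decay as $r_\perp^{2\chi}=r_\perp^{-2/3}$ across the flock, and as $|x|^{2\chi/\zeta}=|x|^{-1/2}$ along the direction $x$ of mean motion. For $\gamma v_2>0$ they offered the same values as a conjecture. Chen, Lee, Maitra and Toner \cite{CLMT} later reduced incompressible flocks to the same model, and again obtained (\ref{old}). This universality class remains the accepted description \cite{review}.

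In this paper we calculate the correlations of that model, Eq.~(\ref{model}) below, without perturbation theory and without assuming a fixed point. They do not obey (\ref{old}).

Besides $\gamma$, the model contains the disorder strength $\Delta$, a diffusion constant $D$, and the coefficient $\lambda$ of the convective non-linearity. We define
\begin{equation}
A\equiv\frac{\Delta}{2|\gamma|D}\,,\qquad
\xi\equiv\frac{D}{|\lambda|\sqrt A}\,.
\label{Axi}
\end{equation}
The non-linearity is strong at lengths beyond $\xi$. For a flock of width $L$, with ultraviolet cutoff $\Lambda$, our results are as follows.

\noindent 1) In a plane of constant $x$, for $\Lambda^{-1}\ll r_\perp\ll L$ and for every $\lambda$,
\begin{equation}
C_{vv}(r_\perp)=\frac{A}{2\pi}\ln\frac{L}{r_\perp}+\cO(A)\,.
\label{res1}
\end{equation}
Thus $\chi=0$, and the fluctuations grow without bound as $L\to\infty$.

\noindent 2) Let $\bv_\bk(x)$ be the Fourier transform of the velocity within such a plane. For $\lambda\neq0$ and $k\le\Lambda/2$, as $kL\to\infty$ with $w_kx$ bounded,
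\begin{align}
\overline{\bv_\bk(x)\cdot\bv_\bk^*(0)}
&=\frac{A}{k^2}\left[e^{-w_k^2x^2/2}+o(1)\right],
\label{res2}\\
w_k&\equiv\left|\frac{\lambda}{\gamma}\right|k\,\sqrt{\frac{A\ln(kL)}{4\pi}}\,,
\label{wk}
\end{align}
where the overbar is a disorder average. Thus $\zeta=1$, with a logarithmic correction. This differs both from $4/3$ and from the linear value $2$.

\noindent 3) Suppose a further force, depending on the velocities in the same plane, is added. If its rms value is a fraction $\delta$ of that of the diffusive force, the spectrum $A/k^2$ survives for $k\gg\Lambda\sqrt\delta$, however large $\lambda$ is. The precise bound is Eq.~(\ref{bound}).

\noindent 4) The density, which TGT found to be unaffected by the non-linearity when $\gamma v_2<0$, acquires logarithmic correlations. Their amplitude is given in Eq.~(\ref{Crho}).

Several ingredients are borrowed. Treating $x$ as a time turns the model into a randomly stirred two-dimensional fluid, as noted in \cite{CLMT}; see \cite{Haga} for a similar reduction of driven random-field magnets. The Gaussian equilibria of a two-dimensional ideal fluid are due to Kraichnan \cite{K67}, and their invariance under viscosity and white forcing is known in probability theory \cite{AC,DD}. Result 1 is an application of this invariance, whose conflict with (\ref{old}) appears to have gone unnoticed. Simulations have already cast doubt on RG predictions for stirred two-dimensional fluids \cite{MMM}.

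The mechanism behind result 2 is Kraichnan's ``random sweeping'' \cite{K64}, which has also been studied in a large-wavenumber expansion of the functional RG \cite{Tarpin}. We know of no earlier proof that it gives the exact correlation function of this model. Result 3 uses an entropy estimate of the type found in \cite{BR}.

Results 1--4 are exact statements about the model. The passage from the full flocking equations to the model rests on power counting, here as in \cite{TGT,CLMT}. We extend that passage to $\gamma v_2>0$, and find that for either sign the model is the limit $\Delta\to0$ at arbitrary fixed $r_\perp/\xi$. We do not determine the behavior of the full equations as $r_\perp\to\infty$ at fixed $\Delta$.

Section II defines the model, and section III recalls the linear theory. Section IV contains the power counting and the proofs of results 1--3. Section V treats the density, and section VI concludes.

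\section{The Hydrodynamic Model}

Let $\bv$ denote the two velocity components perpendicular to the mean motion, $\nabla$ the gradient in that plane, and $\delta\rho$ the deviation of the density from its mean $\rho_0$. In a steady state, the equations of \cite{TGT} are
\begin{align}
\gamma\partial_x\bv+\lambda(\bv\cdot\nabla)\bv
={}&-\nabla P+D\nabla^2\bv+D_\parallel\partial_x^2\bv+{\bf f}\nonumber\\
&-g_1\delta\rho\,\partial_x\bv-g_2\bv\,\partial_x\delta\rho\,,
\label{full}\\
v_2\partial_x\delta\rho+\rho_0\nabla\cdot\bv={}&\cdots\,.
\label{cont}
\end{align}
Here $P=c_0^2\delta\rho/\rho_0+\cdots$, and the dots stand for terms of higher order in fields or gradients. The quenched force is Gaussian, with zero mean and
\begin{equation}
\overline{f_i(\br)f_j(\br')}=\Delta\,\delta_{ij}\,\delta^3(\br-\br')\,.
\end{equation}

The exponents (\ref{old}) were obtained by arguing that compressibility, $g_{1,2}$ and $D_\parallel$ do not affect the dominant fluctuations. What remains is
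\begin{align}
\gamma\partial_x\bv+\lambda(\bv\cdot\nabla)\bv&=-\nabla P+D\nabla^2\bv-h\bv+{\bf f}\,,\nonumber\\
\nabla\cdot\bv&=0\,.
\label{model}
\end{align}
This is the model we study. We have added an aligning field $h\ge0$, which is zero unless stated otherwise.

The cross section is a periodic square of side $L$. We retain the in-plane wavevectors $0<k\le\Lambda$; the uniform mode only defines the mean direction, and is held at zero. For any field $G$ we write
\begin{equation}
G_\bk=[G]_\bk=\frac1L\int d^2r_\perp\,e^{-i\bk\cdot\br_\perp}G\,.
\end{equation}

The flock enters through a plane upstream with a prescribed profile. In the variable $\tau=x/\gamma$, Eq.~(\ref{model}) is then an initial value problem, driven by white noise of strength $\tD\equiv\Delta/|\gamma|$. Restoring the true time only replaces $\gamma\partial_x$ by $\partial_t+\gamma\partial_x$. A static entry profile therefore gives exactly this static solution once the flock has crossed the sample.

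\section{Linear Theory}

For $\lambda=0$, Eq.~(\ref{model}) gives
\begin{equation}
\overline{\bv_\bk(x)\cdot\bv^*_\bk(0)}=\frac{A}{k^2}\,e^{-Dk^2|x/\gamma|}\,,
\label{lin}
\end{equation}
so that $\chi=0$ and $\zeta=2$. Each octave of $k$ carries a velocity of order $\sqrt A$. The convective rate $|\lambda|\sqrt A\,k$ therefore exceeds the diffusive rate $Dk^2$ when $k\xi<1$.

The compressible equations also contain $\delta\rho$ and a curl-free velocity $\bv_L$, in addition to the divergence-free part $\bv_T$. Their linear spectra are given in \cite{TGT}. For $\gamma v_2<0$, an octave contributes an amount $\propto\Delta k$ to their variances. For $\gamma v_2>0$, it contributes an amount $\propto\Delta$. That contribution comes from frozen sound waves, which to leading order obey
\begin{equation}
\gamma\partial_x\bv_L=-\frac{c_0^2}{\rho_0}\nabla\delta\rho\,,\qquad
v_2\partial_x\delta\rho=-\rho_0\nabla\cdot\bv_L\,.
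\label{wave}
\end{equation}

\section{Nonlinear Theory}

\subsection{Power counting at weak disorder}

This subsection is a formal expansion. It identifies the regime that the model describes, and none of the later proofs depends on it.

Define the vorticity $\omega=\nabla\times\bv$, a scalar. The curl of (\ref{full}) is
\begin{align}
&\gamma\partial_x\omega+\lambda\bv_T\cdot\nabla\omega-D\nabla^2\omega-\nabla\times{\bf f}\nonumber\\
&\quad=D_\parallel\partial_x^2\omega-\lambda\nabla\cdot(\bv_L\omega)
-g_2\partial_x\nabla\times(\delta\rho\,\bv)\nonumber\\
&\qquad-(g_1-g_2)\nabla\times(\delta\rho\,\partial_x\bv)\,.
\label{curl}
\end{align}
Setting the left hand side to zero gives our model. Let $\Delta\propto\epsilon^2$, and consider lengths of order $\xi\propto1/\epsilon$. Then $\bv_T\sim\epsilon$ and $\nabla\sim\epsilon$, while $\partial_x\sim\epsilon^2$ when it acts on $\bv_T$. Every term on the left is of order $\epsilon^4$. The $D_\parallel$ term is of order $\epsilon^6$.

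For $\gamma v_2<0$, the fields $\bv_L$ and $\delta\rho$ are of order $\epsilon^{3/2}$, and $\partial_x\sim\epsilon$ when it acts on them. The right hand side is then $\cO(\epsilon^{9/2})$, and can be dropped.

For $\gamma v_2>0$ these fields are of order $\epsilon$, so the last three terms look as large as the left hand side. However, the first of Eqs.~(\ref{wave}) makes $\delta\rho\,\partial_x\bv_L$ a gradient, so the last term is only $\cO(\epsilon^5)$. The second of Eqs.~(\ref{wave}) gives $\bv_L=\partial_x{\bf u}$, where ${\bf u}=-(v_2/\rho_0)\nabla\nabla^{-2}\delta\rho$ is of order one. Hence
\begin{equation}
\nabla\cdot(\bv_L\omega)=\partial_x\nabla\cdot({\bf u}\,\omega)+\cO(\epsilon^5)\,.
\end{equation}
Up to $\cO(\epsilon^5)$, the right hand side of (\ref{curl}) is thus the $x$ derivative of a quantity of order $\epsilon^3$. It can be absorbed by shifting $\omega\sim\epsilon^2$ by a relative amount $\epsilon$.

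For both signs of $\gamma v_2$, therefore, $\bv_T$ obeys (\ref{model}) as $\Delta\to0$ with lengths measured in units of $\xi$. The sound waves can only add to the velocity variance.

\subsection{Correlations across the flock}

Expand $\bv=\sum_ia_i{\bf e}_i$ in orthonormal, divergence-free sine and cosine waves ${\bf e}_i$, with wavenumbers $k_i$. There is one such wave for each retained $\bk$. The model becomes
\begin{equation}
\frac{da_i}{d\tau}=B_i-\Gamma_ia_i+f_i\,,
\label{sde}
\end{equation}
where $\Gamma_i=h+Dk_i^2$ and $B_i=-\lambda\int{\bf e}_i\cdot(\bv\cdot\nabla)\bv$, the integral being over the cross section. The $f_i$ are independent white noises of strength $\tD$. We recall the invariance argument of \cite{K67,AC,DD}, which uses two properties of $B$.

\noindent 1) It preserves volume in the space of the $a_i$. Indeed, integration by parts gives
\begin{equation}
\frac{\partial B_i}{\partial a_i}=\lambda\int\bv\cdot({\bf e}_i\cdot\nabla){\bf e}_i
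-\frac\lambda2\int\bv\cdot\nabla|{\bf e}_i|^2=0\,,
\end{equation}
since $({\bf e}_i\cdot\nabla){\bf e}_i=0$ and $\nabla\cdot\bv=0$.

\noindent 2) It conserves both $\int|\bv|^2$ and $\int\omega^2$:
\begin{align}
\textstyle\sum_ia_iB_i&=-\lambda\textstyle\int\bv\cdot(\bv\cdot\nabla)\bv=0\,,\nonumber\\
\textstyle\sum_ik_i^2a_iB_i&=-\lambda\textstyle\int\omega\,\bv\cdot\nabla\omega=0\,.
\end{align}
The cutoff does not spoil these identities, because $\bv$ and $\nabla^2\bv$ contain only retained modes. The second one requires the cross section to be two-dimensional, and so is special to $d=3$.

Now define the Gaussian distribution
\begin{equation}
W_0\propto\exp\Big(-\sum_i\Gamma_ia_i^2/\tD\Big)\,.
\label{W0}
\end{equation}
With $\partial_i=\partial/\partial a_i$, the Fokker-Planck equation of (\ref{sde}) can be written
\begin{equation}
\partial_\tau W=-\sum_i\partial_i(B_iW)
+\frac{\tD}{2}\sum_i\partial_i\Big(W_0\,\partial_i\frac{W}{W_0}\Big).
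\label{FP}
\end{equation}
For $W=W_0$ the second sum vanishes trivially, and the first vanishes by properties 1 and 2. So $W_0$ is stationary for every $\lambda$. The noise acts on every mode, and the drift of $\sum_ia_i^2$ is negative outside a ball. A finite-dimensional diffusion with these properties has a unique stationary distribution, which it approaches from any initial state \cite{Khas}.

Far downstream, the velocity in each plane is therefore exactly Gaussian, with
\begin{equation}
\overline{|\bv_\bk|^2}=\frac{A}{k^2+h/D}\,.
\label{spec}
\end{equation}
Summing over $\bk$ at $h=0$ gives (\ref{res1}). If instead we take $L\to\infty$ first, then
\begin{equation}
\overline{|\bv|^2}=\frac{A}{4\pi}\ln\Big(1+\frac{D\Lambda^2}{h}\Big)\,,
\end{equation}
which diverges as $h\to0$. Finiteness of this variance is the criterion for long-ranged order used in \cite{TGT,CLMT}, and the model fails it. The exponents (\ref{old}) would require $\overline{|\bv_\bk|^2}\propto k^{-4/3}$ for $k\xi\ll1$.

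We can now locate the gap in the RG argument, which follows \cite{FNS}. Under $r_\perp\to br_\perp$, $x\to b^\zeta x$ and $\bv\to b^\chi\bv$, the ratios $\lambda/\gamma$, $\Delta/\gamma^2$ and $D/\gamma$ are multiplied by
\begin{equation}
b^{\chi+\zeta-1}\,,\qquad b^{\zeta-2\chi-2}\,,\qquad b^{\zeta-2}\,.
\end{equation}
Holding the first two fixed gives (\ref{old}). This presupposes that $D$ is renormalized enough to keep up with the disorder. Equation (\ref{spec}) shows instead that $A\propto\Delta/D$ is the same at all scales. Holding $A$ and $\lambda/\gamma$ fixed gives $\chi=0$ and $\zeta=1$, with disorder and diffusion scaling to zero together. This only suggests the value of $\zeta$. We prove it next.

\subsection{Correlations along the flock}

Knowing $W_0$ does not give the correlations between different planes. Our strategy is to construct an approximate solution of the backward Fokker-Planck equation, and to bound its error using averages over $W_0$ alone. The small parameter is $1/\sqrt\ell$, where $\ell\equiv\ln(kL)$.

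\subsubsection{Notation and basic estimates}

Measure $\omega$ in units of ${\rm sgn}(\lambda)\sqrt A$, and let $s=|\lambda|\sqrt A\,\tau$. Under $W_0$ the $\omega_\bp$ are then Gaussians of unit variance, independent except that $\omega_{-\bp}=\omega_\bp^*$. They obey
\begin{equation}
\partial_s\omega_\bq=N_\bq-\xi q^2\omega_\bq+{\rm noise}\,,
\end{equation}
with
\begin{align}
N_\bq&=-[\bv\cdot\nabla\omega]_\bq
=-\frac1L\sum_{\bp+\bp'=\bq}V(\bp,\bp')\,\omega_\bp\omega_{\bp'}\,,\nonumber\\
V(\bp,\bp')&=\tfrac12(\bp\times\bp')\,(p^{-2}-p'^{-2})\,.
\end{align}
The generator of this process is $\cL=\cA+\cD$. Here $\cA=\sum_\bq N_\bq\,\partial/\partial\omega_\bq$, and $\cD$ describes the diffusion and the noise.

Write $\|G\|$ for the rms value of $G$ under $W_0$; for a field, we mean its value at one point. Since $e^{s\cL}G$ is a conditional average of $G$ and $W_0$ is stationary,
\begin{equation}
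\|e^{s\cL}G\|\le\|G\|\qquad(s\ge0)\,.
\label{contract}
\end{equation}
The bracket in (\ref{res2}) is
\begin{equation}
c_\bk(s)=\overline{\omega_\bk^*\,e^{s\cL}\omega_\bk}\,.
\end{equation}

Fix an integer $n\ge1$, and set $p_0=k/(4n+4)$. Call modes with $p\le p_0$ slow ($<$), and the others fast ($>$). Below, $C$ denotes constants that depend only on $n$, and $kL$ is large. We define
\begin{equation}
\theta(\br_\perp)=\bk\cdot\bv^<(\br_\perp)\,,\qquad
\theta_\bp=-i\,\frac{\bp\times\bk}{p^2}\,\omega_\bp\,.
\end{equation}
This Gaussian field has variance
\begin{equation}
\Omega^2\equiv\|\theta\|^2=\frac{k^2}{2L^2}\sum_{p\le p_0}\frac1{p^2}
=\frac{k^2}{4\pi}\left[\ell+\cO(1)\right].
\label{Omega}
\end{equation}
Similar sums give $\|\bv^<\|\le C\Omega/k$, $\|\nabla\theta\|\le Ck^2$ and $\|\nabla\omega^<\|\le Ck^2$. We need three further estimates.

\noindent 1) \emph{The vertex.} With $\bq=\bp+\bp'$, we have $|\bp\times\bp'|\le q\min(p,p')$ and $|p^2-p'^2|\le2q\max(p,p')$. Therefore
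\begin{equation}
|V(\bp,\bp')|\le\frac{q^2}{pp'}\,.
\label{V}
\end{equation}
Wick's theorem gives $\|N_\bq\|^2=2L^{-2}\sum V^2$. The larger of $p$ and $p'$ is at least $q/2$, so
\begin{equation}
\|N_\bq\|^2\le\frac{4q^4}{L^2}\sum_\bp\frac{1}{p^2\max(p,q/2)^2}
\le Cq^2\ln(qL)\,.
\label{N}
\end{equation}
The same bound holds if only some of the pairs $\{\bp,\bp'\}$ are kept. If both modes are fast and $q\le2k$, there is no logarithm:
\begin{equation}
\|[\bv^>\cdot\nabla\omega^>]_\bq\|^2\le\frac{2q^4}{L^2}\sum_{p>p_0}\frac1{p^4}\le Ck^2\,.
\label{Nfast}
\end{equation}

\noindent 2) \emph{Products at a point.} For a polynomial of bounded degree in Gaussian variables, the fourth moment is at most a constant times the square of the second. The constant does not depend on the number of variables \cite{Janson}. Hence $\|G_1G_2\|\le C\|G_1\|\,\|G_2\|$ for all the polynomials below.

\noindent 3) \emph{Fourier components of products.} Let $\cB$ be the disk $|\bq-\bk|\le k/4$. All its modes are retained, and all have $q>2p_0$. Suppose $G$ is statistically homogeneous, has no wavenumbers above $k/4$, and is independent of the components $Y_\bq$, $\bq\in\cB$, of another field $Y$. In $[GY]_\bk=L^{-1}\sum_{\bq\in\cB}G_{\bk-\bq}Y_\bq$, different terms are orthogonal by homogeneity. Therefore
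\begin{align}
\|[GY]_\bk\|^2&=\frac1{L^2}\sum_{\bq\in\cB}\|G_{\bk-\bq}\|^2\|Y_\bq\|^2\nonumber\\
&\le\|G\|^2\max_{\bq\in\cB}\|Y_\bq\|^2\,.
\label{prod}
\end{align}

\subsubsection{A hierarchy that closes}

For $0\le m\le n+1$, define
\begin{equation}
\Phi_m=[\theta^m\omega]_\bk\,.
\end{equation}
Since $\theta^m$ has no wavenumbers above $k/4$, only the modes of $\omega$ in $\cB$ appear in the last factor. They are independent of $\theta$. Hence
\begin{equation}
\Phi_0=\omega_\bk\,,\quad
\overline{\omega_\bk^*\Phi_m}=\overline{\theta^m}\,,\quad
\|\Phi_m\|\le\|\theta^m\|\,.
\label{Phi}
\end{equation}
We claim that, for $m\le n$,
\begin{align}
\cL\Phi_m&=-i\Phi_{m+1}+R_m\,,\nonumber\\
\|R_m\|&\le C\,\Omega^m\,k\,(1+k\xi)\,.
\label{key}
\end{align}

Consider $\cD$ first. Its eigenfunctions are products of Hermite polynomials, which are orthogonal under $W_0$. The polynomial $\Phi_m$ has degree $m+1$ and involves only modes with $p\le2k$. Thus $\|\cD\Phi_m\|\le4(m+1)\xi k^2\|\Phi_m\|$, as (\ref{key}) requires.

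For $\cA$, put $\alpha=\cA\theta$. The chain rule gives
\begin{equation}
\cA\Phi_m=m[\theta^{m-1}\alpha\,\omega]_\bk-[\theta^m\bv\cdot\nabla\omega]_\bk\,.
\end{equation}
Because $\nabla\cdot\bv^<=0$, integration by parts shows that
\begin{equation}
-[\theta^m\bv^<\!\cdot\nabla\omega]_\bk
=-i\Phi_{m+1}+m[\theta^{m-1}(\bv^<\!\cdot\nabla\theta)\,\omega]_\bk\,.
\end{equation}
The field $\alpha$ is quadratic in $\omega$, with $\alpha_\bq=-i(\bq\times\bk)N_\bq/q^2$ for $0<q\le p_0$. Split it as $\alpha'+\alpha''$, where $\alpha''$ contains the terms with two fast modes. Then $\alpha'$ involves only modes with $p\le2p_0$. By (\ref{N}), both $\|\alpha'\|^2$ and $\|\alpha''\|^2$ are at most
\begin{equation}
\frac{C}{L^2}\sum_{q\le p_0}\frac{k^2}{q^2}\,q^2\ell\le C\Omega^2k^2\,.
\label{alpha}
\end{equation}
Collecting terms, $\cA\Phi_m+i\Phi_{m+1}$ is the sum of
\begin{align}
T_1&=-[\theta^m\,\nabla\omega^<\cdot\bv^>]_\bk\,,\nonumber\\
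T_2&=-[\theta^m\,\bv^>\cdot\nabla\omega^>]_\bk\,,\nonumber\\
T_3&=m[\theta^{m-1}(\alpha'+\bv^<\cdot\nabla\theta)\,\omega]_\bk\,,\nonumber\\
T_4&=m[\theta^{m-1}\alpha''\omega]_\bk\,.
\end{align}
We show that each has norm at most $C\Omega^mk$, using (\ref{prod}).

For $T_1$, take $G=\theta^m\nabla\omega^<$ and $Y=\bv^>$, component by component. Then $\|G\|\le C\Omega^mk^2$, and $\|Y_\bq\|\le1/q\le2/k$ on $\cB$.

For $T_2$, take $G=\theta^m$ and $Y=\bv^>\cdot\nabla\omega^>$, and use (\ref{Nfast}).

For $T_3$, take $Y=\omega$, and let $G$ be the remaining factor. It depends only on modes with $p\le2p_0$, which lie outside $\cB$. By (\ref{alpha}) and the bounds after (\ref{Omega}), $\|G\|\le C\Omega^mk$.

For $T_4$, take $G=m\theta^{m-1}$ and $Y=\alpha''\omega$. For $\bq\in\cB$, the component $Y_\bq$ contains only fast modes:
\begin{align}
Y_\bq&=\frac1{L^2}\sum_{\bp,\bp'}M(\bp,\bp')\,\omega_\bp\omega_{\bp'}\omega_{\bq-\bp-\bp'}\,,\nonumber\\
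M(\bp,\bp')&=i\,\frac{(\bp+\bp')\times\bk}{|\bp+\bp'|^2}\,V(\bp,\bp')\,.
\end{align}
The sum runs over fast $\bp$ and $\bp'$ with $0<|\bp+\bp'|\le p_0$. By Wick's theorem, $Y_\bq$ is its normal-ordered part plus its single contractions. The normal-ordered part has variance at most $6L^{-4}\sum|M|^2=3\|\alpha''\|^2$. The first two factors cannot be contracted, since $\bp+\bp'\ne0$. The other two contractions give
\begin{equation}
\frac{2\omega_\bq}{L^2}\sum_\bp M(\bp,\bq)\,.
\end{equation}
This sum has at most $Ck^2L^2$ terms, and $|M(\bp,\bq)|\le kp_0/(pq)\le C$ by (\ref{V}). Hence $\|Y_\bq\|\le C\Omega k+Ck^2\le C\Omega k$. This completes the proof of (\ref{key}).

\subsubsection{The scaling function}

Now let
\begin{equation}
F(s)=\sum_{m=0}^n\frac{(-is)^m}{m!}\,\Phi_m\,.
\end{equation}
By (\ref{key}), the leading terms in $(\cL-\partial_s)F$ cancel in pairs, leaving
\begin{equation}
(\cL-\partial_s)F=-i\frac{(-is)^n}{n!}\Phi_{n+1}+\sum_{m=0}^n\frac{(-is)^m}{m!}R_m\,.
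\end{equation}
Since $F(0)=\omega_\bk$, we also have
\begin{equation}
e^{s\cL}\omega_\bk-F(s)=\int_0^s\!ds'\,e^{(s-s')\cL}(\cL-\partial_{s'})F(s')\,.
\end{equation}
By (\ref{contract}), the norm of this difference is at most
\begin{equation}
\frac{s^{n+1}\|\theta^{n+1}\|}{(n+1)!}+C\,\frac{k(1+k\xi)}{\Omega}\,e^{\Omega s}\,.
\label{err}
\end{equation}

By (\ref{Phi}), $\overline{\omega_\bk^*F(s)}$ is the Taylor polynomial of order $n$ of $\overline{e^{-is\theta}}=e^{-\Omega^2s^2/2}$. Its remainder is also bounded by the first term of (\ref{err}). Finally, $\|\theta^j\|^2=(2j-1)!!\,\Omega^{2j}\le2^jj!\,\Omega^{2j}$. We conclude that
\begin{equation}
\big|c_\bk(s)-e^{-\Omega^2s^2/2}\big|
\le\frac{2(\sqrt2\,\Omega s)^{n+1}}{\sqrt{(n+1)!}}
+C\,\frac{1+k\xi}{\sqrt\ell}\,e^{\Omega s}.
\label{main}
\end{equation}

In the original units, $\Omega s=w_k|x|\,[1+\cO(1/\ell)]$. Let $\ell\to\infty$ with $w_k|x|$ bounded. The last term of (\ref{main}) vanishes, uniformly in $k\le\Lambda/2$. The other term can then be made as small as we like by choosing $n$ large. This proves (\ref{res2}); the opposite sign of $x$ follows from stationarity.

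Physically, $\bv^<$ tilts the direction along which a pattern of wavevector $\bk$ is carried downstream. This tilt collects contributions from about $\ell$ octaves, so it dephases the pattern before the neighboring octaves can distort it.

To pass to three-dimensional Fourier space, write $c_\bk=\int e^{iq_xx}d\mu_\bk(q_x)$, where $\mu_\bk$ is a probability distribution. Convergence of characteristic functions implies that the distribution of $q_x/w_k$ tends to the unit Gaussian. In that sense the structure factor is
\begin{equation}
\overline{|\bv(\bk,q_x)|^2}\simeq\frac{\sqrt{2\pi}\,A}{k^2w_k}\exp\Big(-\frac{q_x^2}{2w_k^2}\Big)\,.
\label{sf}
\end{equation}

The exponent $\zeta=1$ can also be read off in real space. Average the correlation at $r_\perp=0$ over separations of order $X$:
\begin{align}
\hat C(X)&\equiv\int_0^\infty\frac{dx}{X}\,e^{-x/X}\,C_{vv}(0,x)\nonumber\\
&=\frac{A}{L^2}\sum_\bk\frac1{k^2}\int\frac{d\mu_\bk(q_x)}{1+q_x^2X^2}\,.
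\end{align}
Let $L\to\infty$ with $\Lambda X=(\Lambda L)^\beta$ and $0<\beta<1$. For small $\eta$, discard the modes with $kL<(\Lambda L)^\eta$, with $k>\Lambda/2$, or with $|\ln kX|<\eta\ln\Lambda L$. They contribute $\cO(\eta A\ln\Lambda L)$. For the remaining modes, (\ref{sf}) shows that the last integral tends uniformly to $1$ if $kX<1$, and to $0$ if $kX>1$. Letting $\eta\to0$, we obtain
\begin{equation}
\hat C(X)=\frac{A}{2\pi}\ln\frac LX\,[1+o(1)]\,.
\end{equation}
This is the same law as (\ref{res1}). In the linear theory (\ref{lin}), the coefficient of $\ln X$ would be half as large.

\subsection{Additional forces and finite flock length}

An exact solution might be destroyed by the slightest change in the model. We now show that this one is not, over a range of scales that grows as the change becomes small.

Add to (\ref{sde}) a smooth force $K_i(a)$, which may be non-linear and need not conserve anything. We require only that the process exist and that $W$ decay fast enough to integrate by parts. Let $H=\int W\ln(W/W_0)\ge0$ and $\psi_i=\partial_i\ln(W/W_0)$. By properties 1 and 2 of section IV\,B, the non-linearity $B$ does not change $H$. The other terms in the Fokker-Planck equation give
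\begin{equation}
\frac{dH}{d\tau}=\sum_i\Big(\overline{K_i\psi_i}-\frac{\tD}{2}\overline{\psi_i^2}\Big)
\le\sum_i\Big(\frac{\overline{K_i^2}}{\tD}-\frac{\tD}4\overline{\psi_i^2}\Big).
\end{equation}
Let $\langle\cdots\rangle$ denote an average over the disorder and over the region within a distance $X$ of the entry plane, where $H=H_0$. Integrating, and using $H\ge0$, we find
\begin{equation}
\frac{\tD^2}{4L^2}\sum_i\langle\psi_i^2\rangle\le\langle|{\bf K}|^2\rangle+\frac{\Delta H_0}{L^2X}\,,
\end{equation}
where ${\bf K}=\sum_iK_i{\bf e}_i$.

Let $y_i=k_i^2\langle a_i^2\rangle/A$ be the ratio of the perturbed spectrum to the unperturbed one. Integration by parts gives $\langle a_i\psi_i\rangle=y_i-1$. By the Schwarz inequality, $\langle\psi_i^2\rangle\ge k_i^2(y_i-1)^2/(Ay_i)$. Since $\tD=2DA$,
\begin{align}
\frac1{L^2}\sum_ik_i^2\,\frac{(y_i-1)^2}{y_i}&\le k_*^4\,,\nonumber\\
k_*^4&\equiv\frac1{D^2A}\Big(\langle|{\bf K}|^2\rangle+\frac{\Delta H_0}{L^2X}\Big).
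\label{bound}
\end{align}
This holds for every $\lambda$. An octave near $k$ contains of order $k^2L^2$ modes, so the mean of $(y_i-1)^2/y_i$ over that octave is $\cO(k_*^4/k^4)$.

The bound also controls the total variance. Put $\kappa=\max(k_*,2\pi/L)$. Using $1-y\le|y-1|/\sqrt y$ and the Schwarz inequality,
\begin{equation}
\frac1{L^2}\sum_{k_i\ge\kappa}\frac{1-y_i}{k_i^2}
\le k_*^2\Big(\frac1{L^2}\sum_{k_i\ge\kappa}k_i^{-6}\Big)^{1/2}=\cO(1)\,.
\end{equation}
Therefore
\begin{equation}
\langle|\bv|^2\rangle\ge\frac A{2\pi}\ln\frac\Lambda\kappa-\cO(A)\,.
\label{lower}
\end{equation}
We draw two consequences.

\noindent 1) Let $X\to\infty$. The rms diffusive force in the model is of order $D\Lambda^2\sqrt A$. If the rms value of ${\bf K}$ is $\delta$ times this, then $k_*=\Lambda\sqrt\delta$, which is result 3. In contrast, a crossover to (\ref{old}) at $k\sim1/\xi<\Lambda$ would make the left hand side of (\ref{bound}) at least of order $\xi^{-4}$. Such a crossover is excluded for every perturbation with $\delta\ll(\Lambda\xi)^{-2}$.

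\noindent 2) Let ${\bf K}=0$, and let the flock enter in the ordered state (\ref{W0}) produced by a field $h_0>0$ that acts only upstream. Then $H_0=\frac12\sum_i(t_i-1-\ln t_i)$, with $t_i=Dk_i^2/(h_0+Dk_i^2)$. The ratio $H_0/L^2$ stays finite as $L\to\infty$, so $k_*\propto X^{-1/4}$. In an infinitely wide flock, (\ref{lower}) gives
\begin{equation}
\langle|\bv|^2\rangle\ge\frac{A}{8\pi}\ln(\Lambda X)-{\rm constant}\,.
\end{equation}
The divergence is thus not an artifact of making the flock long before making it wide.

The $D_\parallel$ term and the couplings to the density are not functions of the velocity in one plane. They are not covered by (\ref{bound}), and for them we rely on section IV\,A.

\section{Density Fluctuations}

For $\gamma v_2<0$ the density follows the pressure, $\delta\rho=\rho_0P/c_0^2$. The divergence of (\ref{model}) gives
\begin{equation}
\nabla^2P=\nabla\cdot{\bf f}-\lambda\nabla_i\nabla_j(v_iv_j)\,.
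\end{equation}
The first source is the one present in the linear theory, where it yields density correlations $\propto\Delta/r$ \cite{TGT}. It is independent of $\bv$, which is driven only by the divergence-free part of ${\bf f}$. The second source adds a pressure
\begin{equation}
\Pi_\bk=-\frac{\lambda}{k^2L}\sum_{\bp+\bp'=\bk}\sin^2\!\varphi\;\omega_\bp\omega_{\bp'}\,,
\end{equation}
where $\varphi$ is the angle that the segment from ${\bf 0}$ to $\bk$ subtends at $\bp$.

Because $\omega$ is exactly Gaussian, Wick's theorem applies. For $L^{-1}\ll k\ll\Lambda$ it gives
\begin{equation}
\overline{|\Pi_\bk|^2}=\frac{2\lambda^2A^2}{k^4}\int\frac{d^2p}{(2\pi)^2}\sin^4\!\varphi\,.
\end{equation}
The points at which the angle exceeds $\varphi$ fill two circular segments, of total area $k^2(\pi-\varphi+\sin\varphi\cos\varphi)/(2\sin^2\!\varphi)$. Differentiating this area, we find
\begin{align}
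\int d^2p\,\sin^4\!\varphi
&=k^2\!\int_0^\pi\!d\varphi\left[\sin^2\!\varphi+(\pi-\varphi)\sin\varphi\cos\varphi\right]\nonumber\\
&=3\pi k^2/4\,.
\end{align}
Thus $\overline{|\Pi_\bk|^2}=3\lambda^2A^2/(8\pi k^2)$. To logarithmic accuracy, the non-linearity adds to the in-plane density correlation the term
\begin{equation}
\delta C_{\rho\rho}(r_\perp)=\frac{3}{16\pi^2}
\Big(\frac{\rho_0\lambda A}{c_0^2}\Big)^2\ln\frac{L}{r_\perp}\,.
\label{Crho}
\end{equation}
This is of higher order in $\Delta$ than the linear contribution, but it decays far more slowly.

\section{Summary and Conclusions}

The standard hydrodynamic model of a three-dimensional flock in a random field has $\chi=0$ and $\zeta=1$, in place of $\chi=-1/3$ and $\zeta=4/3$. Its convective non-linearity is relevant: it changes the anisotropy, and turns the exponential correlation (\ref{lin}) into the Gaussian (\ref{res2}). It cannot reduce the fluctuations, however, because it conserves the squared vorticity of each cross section. The existing derivations of long-ranged order in $d=3$ \cite{TGT,CLMT} rely on such a reduction, and therefore do not establish it. Our argument is specific to $d=3$, and does not bear on their results in other dimensions.

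A direct test would be to measure $k^2\overline{|\bv_{T,\bk}|^2}$ in single cross sections of a long, weakly disordered flock. We predict that it stays constant through $k\xi\sim1$, while the correlation length along the flock crosses over from $|\gamma|/(Dk^2)$ toward $1/w_k$. The approach to (\ref{res2}) is only logarithmic in $kL$, so the flat spectrum will be the easier signature to see.

We have not determined the ultimate fate of order in the full equations at fixed $\Delta$. Non-linear terms that are irrelevant for $\zeta=2$ become marginal for $\chi=0$ and $\zeta=1$, and the bound (\ref{bound}) does not keep the spectrum close to $A/k^2$ for $k<k_*$. At such lengths the omitted terms might restore order, possibly even with the exponents (\ref{old}). They might instead drive an inverse cascade like that seen in \cite{MMM}, which would enhance the fluctuations. Any derivation of long-ranged order in $d=3$ must therefore use terms that have so far been discarded as irrelevant.

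\end{document}
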